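\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\I}{{\rm I}}
\newcommand{\U}{\mathcal{U}}

\begin{document}
\title[Factorization of the exponential functional]{A short proof of the Wiener-Hopf type factorization of exponential functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\xi$ be a L\'evy process which drifts to $-\infty$ and let $\I_\xi=\int_0^\infty e^{\xi_t}dt$. Pardo, Patie and Savov proved that, under suitable hypotheses,
\[\I_\xi\stackrel{d}{=}\I_{H^-}\times \I_Y,\]
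with independent factors, where $H^-$ is the descending ladder height process and $Y$ is a spectrally positive process determined by the ascending one. We give an elementary proof which needs no moment condition, Mellin inversion or approximation of $\xi$. The Laplace transform of $\I_\xi$ is the only non-negative solution of a Feynman-Kac equation, and two substitutions show that the Laplace transform of the product is a solution. The argument also gives the uniqueness conjectured by Arista and Rivero for their integral equation, and the general factorization of Patie and Savov.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\xi=(\xi_t)_{t\geq0}$ be a real L\'evy process with $\xi_0=0$ and $\lim_{t\to\infty}\xi_t=-\infty$ a.s. This note concerns the law of its exponential functional
\[\I_\xi=\int_0^\infty e^{\xi_t}dt,\]
which is a.s.\ positive and finite, see \cite[Theorem 1]{BY05}. We write $\Pi$ for the L\'evy measure of $\xi$, $\Pi_+$ for its restriction to $(0,\infty)$, and $\Psi$ for the exponent of $\xi$, so that $\E[e^{z\xi_t}]=e^{t\Psi(z)}$ for $z\in i\R$. The surveys \cite{BY05,MS} describe the many uses of $\I_\xi$. Much of the recent theory starts from the discovery by Pardo, Patie and Savov \cite{PPS} that the Wiener-Hopf factorization of $\Psi$ splits $\I_\xi$ into two independent factors.

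This result has been approached in three ways. The original proof treats the law of $\I_\xi$ as the stationary law of a generalized Ornstein-Uhlenbeck process. It establishes uniqueness for an integrated form of the stationary equation, verifies that equation by Mellin inversion under moment conditions, and reaches the other cases through two approximation schemes. The extension in \cite{PS12} rests on the same uniqueness theorem. The second approach, due to Patie and Savov \cite{PS13,PS18}, is complex-analytic. It solves the recurrence for the Mellin transform of $\I_\xi$ by means of Bernstein-gamma functions and yields a factorization for every $\xi$.

The third approach is the closest to ours. For a possibly killed L\'evy process $Z$, let $\U_Z(dy)=\int_0^\infty\P(Z_t\in dy)\,dt$, $y\in\R$, be its potential measure. Extending a result of \cite{PRS} on subordinators, Arista and Rivero \cite{AR} showed that the density $m$ of $\I_\xi$ satisfies
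\begin{equation}\label{eq:AR}
\int_x^\infty m(v)\,dv=\int_\R m(xe^{-y})\,\U_\xi(dy)\quad\text{for a.e. }x>0.
\end{equation}
The idea of studying the factorization through \eqref{eq:AR} is theirs; it is announced in an early preprint version of \cite{AR}, whose proofs we have not seen. The final version quotes the factorization from the papers above, reports that the first version answered the question of uniqueness for \eqref{eq:AR} only in part, and leaves the general case as a conjecture.

Our observation is that the Laplace transform turns \eqref{eq:AR} into the Feynman-Kac equation of $\xi$ for the potential $y\mapsto\lambda e^y$. Uniqueness then follows, for every $\xi$, from the Markov property and Tonelli's theorem. Moreover, substituting the equation of $H^-$ into that of $Y$ produces the equation of $\xi$. Thus one short proposition, used three times, proves the factorization, and we need no information on the moments or densities of the variables involved.

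We keep the notation of \cite{PPS}. The ascending ladder height process $H^+$ is a subordinator killed at a rate $k_+>0$, and the descending one $H^-$ is the negative of an unkilled subordinator. Their exponents are
\begin{align}
\phi_+(z)&=-k_++\delta_+z+\int_{(0,\infty)}(e^{zy}-1)\,\mu_+(dy),\quad \Re(z)\leq0,\label{eq:plus}\\
\phi_-(z)&=-\delta_-z-\int_{(0,\infty)}(1-e^{-zy})\,\mu_-(dy),\quad \Re(z)\geq0,\label{eq:minus}
\end{align}
where $\delta_\pm\geq0$ and $\int(1\wedge y)\mu_\pm(dy)<\infty$. We abbreviate $\U_\pm=\U_{H^\pm}$; note that $\U_-$ lives on $(-\infty,0]$. Two classical identities are taken from fluctuation theory, see \cite[Section 5.3]{Doney}. The first is the Wiener-Hopf factorization, which for suitably normalized local times is
\begin{equation}\label{eq:wh}
\Psi(z)=-\phi_+(z)\phi_-(z),\quad z\in i\R.
\end{equation}
The second is Vigon's formula \cite{Vigon},
\begin{equation}\label{eq:vigon}
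\mu_+(x,\infty)=\int_{(-\infty,0]}\Pi_+(x-y,\infty)\,\U_-(dy),\quad x>0.
\end{equation}
It serves only to reduce one hypothesis of the theorem to the other.

\begin{definition}
A measure on $(0,\infty)$ belongs to the class $\mathcal P$ if it has a non-increasing density.
\end{definition}

\begin{theorem}\label{main}
Let $\xi$ drift to $-\infty$ and suppose that $\mu_+\in\mathcal P$ or $\Pi_+\in\mathcal P$. Then there is a spectrally positive L\'evy process $Y$, with mean $-k_+<0$, whose exponent $\psi_+$ satisfies
\begin{equation}\label{eq:psi}
\psi_+(-s)=-s\phi_+(-s)=\delta_+s^2+k_+s+s^2\int_0^\infty e^{-sy}\mu_+(y,\infty)\,dy,\quad s\geq0.
\end{equation}
Moreover, with $\times$ denoting a product of independent variables,
\begin{equation}\label{eq:main}
\I_\xi\stackrel{d}{=}\I_{H^-}\times\I_Y.
\end{equation}
\end{theorem}

\begin{remark}
This contains all cases of \cite[Theorem 1.2]{PPS}: the conditions ${\bf E}_+$ and ${\bf P}_\pm$ there include $\mu_+\in\mathcal P$, and ${\bf P}+$ is $\Pi_+\in\mathcal P$. The accompanying assumptions on the mean, on exponential moments and on $\mu_-$ are not needed. Spectrally positive means without negative jumps, so $Y$ may be a pure drift.
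\end{remark}

Section \ref{sec:cons} states two further consequences of the argument, which are proved in Section \ref{sec:cor}. The theorem is proved in Sections \ref{sec:pot} and \ref{sec:proof}.

\section{Some consequences of the method}\label{sec:cons}

Below, a killed process is sent to $-\infty$ at an independent exponential time, and $e^{-\infty}=0$. The first corollary confirms the conjecture made in the introduction of \cite{AR}.

\begin{corollary}\label{cor:AR}
Let $\xi$ be killed or drift to $-\infty$. A probability density on $(0,\infty)$ which satisfies \eqref{eq:AR} is a density of $\I_\xi$.
\end{corollary}

Without monotonicity the process $Y$ need not exist, but $\I_Y$ has a substitute. Bertoin and Yor \cite{BY01} showed that there is a unique law on $(0,\infty)$, say that of $R$, such that
\begin{equation}\label{eq:R}
\E[R^n]=\prod_{j=1}^n\big(-\phi_+(-j)\big),\quad n=1,2,\ldots
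\end{equation}
Let $S$ have the law $k_+\U_+$, which is that of $\sup_t\xi_t$. We recover the general factorization of \cite{PS13,PS18} in the three-term form given in \cite{AR}.

\begin{corollary}\label{cor:gen}
For every $\xi$ drifting to $-\infty$, we have $\I_\xi\stackrel{d}{=}\I_{H^-}\times e^{S}\times R^{-1}$.
\end{corollary}

\section{Two results on potential measures}\label{sec:pot}

The first result characterizes the law of an exponential functional. Its proof is the usual computation behind the Feynman-Kac formula, for which see e.g.\ \cite{FP}.

\begin{proposition}\label{prop:FK}
Let $Z$ be a L\'evy process which is killed or drifts to $-\infty$. Then $\lambda\mapsto\E[e^{-\lambda\I_Z}]$ is the only Borel function $h:[0,\infty)\to[0,\infty)$ such that
\begin{equation}\label{eq:FK}
1-h(\lambda)=\int_\R\lambda e^y\,h(\lambda e^y)\,\U_Z(dy),\quad\lambda\geq0.
\end{equation}
\end{proposition}

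\begin{proof}
Fix $\lambda$ and put $V_t=\lambda e^{Z_t}$ and $C_t=\int_0^tV_s\,ds$. Then $C_\infty=\lambda\I_Z<\infty$ a.s., and the right-hand side of \eqref{eq:FK} is $\E\int_0^\infty V_th(V_t)\,dt$. Let $(\mathcal F_t)$ be the filtration of $Z$. Along each path,
\[1-e^{-C_\infty}=\int_0^\infty V_t\,e^{-(C_\infty-C_t)}\,dt.\]
Here $C_\infty-C_t$ is $V_t$ times a copy of $\I_Z$ independent of $\mathcal F_t$. Taking expectations shows that the Laplace transform of $\I_Z$ solves \eqref{eq:FK}.

Conversely, let $h\geq0$ be a solution. Equation \eqref{eq:FK} at the point $V_s$ and the Markov property give, for each $s\geq0$,
\[1=h(V_s)+\E\Big[\int_s^\infty V_th(V_t)\,dt\,\Big|\,\mathcal F_s\Big]\quad\text{a.s.}\]
Multiply by the $\mathcal F_s$-measurable variable $V_se^{-C_s}$, take expectations and integrate over $s>0$. Since $\int_0^tV_se^{-C_s}ds=1-e^{-C_t}$, Tonelli's theorem yields
\begin{align*}
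\E\big[1-e^{-\lambda\I_Z}\big]
&=\E\int_0^\infty V_sh(V_s)e^{-C_s}\,ds+\E\int_0^\infty V_th(V_t)\big(1-e^{-C_t}\big)\,dt\\
&=\E\int_0^\infty V_th(V_t)\,dt=1-h(\lambda).\qedhere
\end{align*}
\end{proof}

The second result is the well-known form of \eqref{eq:wh} for potential measures, recalled for instance in \cite[Section 1.1]{AR}. We include a proof which uses only the identity between the exponents, so that it applies directly to $Y$ as well as to $\xi$.

\begin{lemma}\label{lem:pot}
Let $Z$ be an unkilled L\'evy process drifting to $-\infty$ with exponent $-\phi_+\phi$, where $\phi$ is the exponent of the negative $D$ of a non-zero unkilled subordinator. Then $\U_Z=\U_+*\U_D$.
\end{lemma}

\begin{proof}
The measure $\U_+$ has mass $1/k_+$ and Fourier transform $-1/\phi_+$. Fix a compact interval $K$ of length $\ell$ and set
\[w(x)=(\U_+*\U_D)(K-x)=\int\U_D(K-x-y)\,\U_+(dy).\]
By the strong Markov property, the integrand is at most $\U_D([-\ell,0])<\infty$. For each $y$ it vanishes when $-x$ is large. Hence $w$ is bounded and $w(x)\to0$ as $x\to-\infty$.

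For $X=Z$ or $D$, let $P_X^t$ be the law of $X_t$ and let $\U_X^t=\int_0^tP_X^s\,ds$. The Fourier transform of $P_X^t-P_X^0$ is that of $\U_X^t$ multiplied by the exponent of $X$. Comparing transforms of finite signed measures, we obtain
\[\U_Z^t*(P_D^0-P_D^r)=\U_+*\U_D^r*(P_Z^0-P_Z^t),\quad r,t>0.\]
Evaluate this on $K$ and let $r\to\infty$. As $D_r\to-\infty$, dominated convergence on the left and monotone convergence on the right give $\U_Z^t(K)=w(0)-\E[w(Z_t)]$. Letting $t\to\infty$, we find $\U_Z(K)=w(0)$, as required.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{The process $Y$}
If $\Pi_+$ has a non-increasing density $\pi$, then by \eqref{eq:vigon} and Tonelli's theorem $\mu_+$ has the non-increasing density $x\mapsto\int\pi(x-y)\,\U_-(dy)$. So $\mu_+\in\mathcal P$ in both cases. Its density tends to $0$ at infinity, and hence $\mu_+(dy)=\nu(y,\infty)\,dy$ for a measure $\nu$ on $(0,\infty)$. We have $\int(x\wedge x^2)\,\nu(dx)\leq2\int(1\wedge y)\,\mu_+(dy)<\infty$, and Fubini's theorem gives
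\[\psi_+(z):=z\phi_+(z)=-k_+z+\delta_+z^2+\int_{(0,\infty)}(e^{zx}-1-zx)\,\nu(dx),\quad\Re(z)\leq0.\]
This is the exponent of a L\'evy process $Y$ with no negative jumps and mean $-k_+$. In particular, $Y$ drifts to $-\infty$. Formula \eqref{eq:psi} follows from \eqref{eq:plus} by an integration by parts.

\subsection{The factorization}\label{sec:fact}
Since $\Psi\not\equiv0$, the process $H^-$ is non-zero and so drifts to $-\infty$. Apply Lemma \ref{lem:pot} to $\xi$ with $D=H^-$, and to $Y$ with $D_t=-t$, that is $\phi(z)=-z$. This gives
\begin{equation}\label{eq:U}
\U_\xi=\U_+*\U_-,\qquad \U_Y=\U_+*\big(\mathbb I_{\{x<0\}}dx\big).
\end{equation}
Let $A\stackrel d=\I_{H^-}$ and $B\stackrel d=\I_Y$ be independent. Proposition \ref{prop:FK} for $H^-$ says that, for all $\lambda\geq0$,
\begin{equation}\label{eq:A}
\E\big[1-e^{-\lambda A}\big]=\int\lambda e^x\,\E\big[e^{-\lambda e^xA}\big]\,\U_-(dx).
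\end{equation}
For $Y$, in view of \eqref{eq:U} and $\int_{-\infty}^0\lambda e^{x+y}e^{-\lambda e^{x+y}B}dx=(1-e^{-\lambda e^yB})/B$, it says that
\begin{equation}\label{eq:B}
\E\big[1-e^{-\lambda B}\big]=\int\E\Big[\frac{1-e^{-\lambda e^yB}}{B}\Big]\,\U_+(dy).
\end{equation}
Now let $h(\lambda)=\E[e^{-\lambda AB}]$. Condition on $A$ and use \eqref{eq:B} with $\lambda A$ in place of $\lambda$. Then condition on $B$ and use \eqref{eq:A} with $\lambda e^yB$ in place of $\lambda$. All integrands are non-negative, so
\begin{align*}
1-h(\lambda)&=\int\E\Big[\frac{1-e^{-\lambda e^yAB}}{B}\Big]\,\U_+(dy)\\
&=\iint\lambda e^{x+y}\,h(\lambda e^{x+y})\,\U_-(dx)\,\U_+(dy).
\end{align*}
By \eqref{eq:U}, this is equation \eqref{eq:FK} for $\xi$. Proposition \ref{prop:FK} shows that $AB$ and $\I_\xi$ have the same Laplace transform, which proves \eqref{eq:main}.\qed

\section{Proof of the corollaries}\label{sec:cor}

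\subsection{Corollary \ref{cor:AR}}
Let $m$ be such a density and $h$ its Laplace transform. Multiply \eqref{eq:AR} by $\lambda e^{-\lambda x}$ and integrate over $x>0$. By Tonelli's theorem, the two sides become $1-h(\lambda)$ and $\int\lambda e^yh(\lambda e^y)\,\U_\xi(dy)$. Proposition \ref{prop:FK} gives the claim.\qed

\subsection{Corollary \ref{cor:gen}}
The identities $\U_\xi=\U_+*\U_-$ and \eqref{eq:A} hold for every $\xi$ drifting to $-\infty$, and the last step of Section \ref{sec:fact} uses no property of the law of $B$ other than \eqref{eq:B}. It is therefore enough to check \eqref{eq:B} for $B=e^S\times R^{-1}$. This is a form of an equation for $R$ found in \cite{HY,AR}, and it can be seen as follows. Since $\E[e^{-sS}]=-k_+/\phi_+(-s)$, we get from \eqref{eq:R} that $\E[B^{-n-1}]=k_+\E[R^n]$ for all integers $n\geq0$. The law of $R$ is determined by its moments, so $\E[B^{-1}g(B)]=k_+\E[g(R^{-1})]$ for every Borel function $g\geq0$. Hence the right-hand side of \eqref{eq:B} equals
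\[\int\E\big[1-e^{-\lambda e^y/R}\big]\,k_+\U_+(dy)=\E\big[1-e^{-\lambda B}\big],\]
which completes the proof.\qed

\end{document}
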